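\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\frakPbar}{\overline{\mathfrak{P}}}
\newcommand{\pibar}{\overline{\pi}}
\newcommand{\zetabar}{\overline{\zeta}}

\begin{document}

\title{Sylvester's problem and isogenies of the Fermat cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Dasgupta and Voight that $x^3+y^3=p$ and $x^3+y^3=p^2$ have rank one over $\Q$ for every prime $p \equiv 4,7 \pmod{9}$ modulo which $3$ is not a cube. The proof uses no modular curves, class field theory, $L$-functions, or machine computation.
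\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

For a positive integer $n$, write $E_n$ for the elliptic curve $X^3+Y^3=nZ^3$ with origin $O=(1:-1:0)$. A cubefree $n \geq 3$ is a sum of two rational cubes exactly when $E_n(\Q)$ is infinite. The conjecture named after Sylvester \cite{Sylvester, Selmer} asserts that this holds for all primes $p \equiv 4,7,8 \pmod 9$. For these primes a classical descent bounds the rank by $1$ \cite{Selmer, Satge}, so the problem is to produce one point of infinite order.

Elkies \cite{Elkies} announced a solution for the classes $4$ and $7$ in 1994, without publishing the details. Dasgupta and Voight \cite{DV} treated these classes under a cubic residue condition on $3$. In 2026, Yin \cite{Yin} removed that condition and Burungale and Tian \cite{BT} settled the class $8$. A general converse theorem for Selmer groups, which implies the conjecture, has also been announced \cite{OA}. All of these arguments go through modular forms.

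\subsection{Main result}

We prove the theorem of Dasgupta and Voight using only the basic theory of elliptic curves.

\begin{thm}[Dasgupta--Voight] \label{t:main}
If $p$ is a prime congruent to $4$ or $7$ modulo $9$, and $3$ is not a cube in $\F_p$, then $E_p(\Q)$ and $E_{p^2}(\Q)$ both have rank $1$.
\end{thm}

\subsection{Sketch of the proof}

Let $C$ be a subgroup of order $p$ of the Fermat cubic $E \colon x^3+y^3=1$. The norms $u,v$ of $x,y$ from $E$ to $E/C$ satisfy a Hesse equation
\[ u^3+v^3+3\mu(C)uv=1. \]
Taking the norms of the two linear functions $1-x-y$ and $x+y$, we find that $1-\mu(C)$ and $1-\mu(C)^3$ have canonical cube roots. An elementary identity turns these cube roots into two points $Q_1(C),Q_2(C)$ of $E$. Their sums over a suitable set of $(p-1)/3$ subgroups twist to points of $E_p$ and $E_{p^2}$ over $\Q(\sqrt{-3})$.

Write $p=\pi\pibar$ in $\Q(\sqrt{-3})$. Our subgroups have the same reduction as $E[\pibar]$ above $\pi$, and the same reduction as $E[\pi]$ above $\pibar$. For these two kernels everything can be computed at once. When $3$ is not a cube modulo $p$, it follows that each sum is congruent to one $3$-torsion point above $\pi$ and to a different one above $\pibar$. No torsion point behaves in this way.

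\subsection{Comparison with earlier work}

The outer strategy is that of Dasgupta and Voight \cite{DV}: trace a point with complex multiplication through degree $(p-1)/3$, then compare its reductions at the two primes above $p$. They obtain their point from a parametrization $X_0(243) \to E_9$. They find its Galois conjugates by Shimura reciprocity and a computer search among modular automorphisms. They reduce it using special values of $\eta$-products and a Kronecker congruence proved on an integral model of a modular curve. Here these steps are replaced by direct calculations on $E$, with no separation of the classes $4$ and $7$.

Yin's theorem is stronger than Theorem~\ref{t:main}, and we do not recover it. Its proof in \cite{Yin} relies on Shimura reciprocity, on the Birch--Swinnerton-Dyer formula for CM curves of rank zero, and on the unbounded denominators theorem.

Several of our ingredients are known. Isogenies of Hesse cubics are expressed as products of translates in \cite{Hessian}. Extracting a cube root of $\pi$ from division values goes back to Eisenstein; see \cite{Cassels}. Lemma~\ref{l:identity} was suggested by rewriting the $\eta$-product of \cite{DV} in terms of the cubic theta functions of \cite{BBG}. The descent in the appendix is classical, and we give it in a form close to Monsky's \cite{Monsky}. We prove everything we need from these sources, and assume only textbook facts about elliptic curves \cite{Silverman, Silverman2}.

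\subsection{Organization}

We compute the two norms in \S\ref{sec:fermat} and build the points $Q_i(C)$ in \S\ref{sec:points}. We sum them in \S\ref{sec:trace}, and show in \S\ref{sec:nontors} that the sums have infinite order. The appendix contains the upper bound for the rank.

\section{The Fermat cubic} \label{sec:fermat}

Let $\omega$ be a primitive cube root of unity, $K=\Q(\omega)$, $\Z_K=\Z[\omega]$, and $G_K=\Gal(\Qbar\,|\,K)$. Fix a prime $p \equiv 4,7 \pmod 9$ and put
\[ d=(p-1)/3, \]
so that $3 \nmid d$. Factor $p=\pi\pibar$ in $\Z_K$ with $\pi \equiv \pibar \equiv 1 \pmod 3$. Points and functions are taken over $\Qbar$. The hypothesis on the cubic character of $3$ is not used until \S\ref{sec:nontors}.

\subsection{Basic facts}

On $E_n$ put $x=X/Z$ and $y=Y/Z$. Negation exchanges $x$ and $y$, and $E_n[3]$ consists of the nine flexes, where $XYZ=0$. The endomorphism ring is $\Z_K$, with
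\[ \omega(X:Y:Z)=(X:Y:\omega Z), \quad\text{that is,}\quad \omega(x,y)=(\omega^{-1}x,\omega^{-1}y). \]
Since $1/y$ is a local parameter at $O$, each $a \in \Z_K$ acts on the tangent space there as multiplication by $a$. The automorphism
\[ \tau(x,y)=(\omega x,\omega^2 y) \]
of the curve $E_n$ has no fixed point, so it is a translation.

We will repeatedly use the factorization
\begin{equation} \label{e:factor}
\prod_{j=0}^{2}(a+\omega^j b+\omega^{2j}c)=a^3+b^3+c^3-3abc.
\end{equation}
Put $s_j=\omega^jx+\omega^{2j}y=s_0\circ\tau^j$. In these coordinates, $E_n$ is given by $s_0+s_1+s_2=0$ and $s_0s_1s_2=n$. We may therefore define a morphism $\lambda \colon E_n \to E_n$ over $K$ by
\begin{equation} \label{e:lambda}
s_0\circ\lambda=\frac{n}{xy}, \qquad s_1\circ\lambda=-\frac{x^2}{y}, \qquad s_2\circ\lambda=-\frac{y^2}{x}.
\end{equation}
The function $s_0$ vanishes only at $O$, and $1/xy$ vanishes exactly at the three points at infinity $(1:-\omega^j:0)$. So $\lambda$ is an isogeny whose kernel $E_n[\lambda]$ consists of these three points. In particular, $\lambda$ is an element of $\Z_K$ of norm $3$.

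\subsection{Explicit isogenies of degree $p$}

Let $E=E_1$, and let $P_0=(0,1) \in E[3]$. For a subgroup $C \subset E$ of order $p$ and a function $f$ on $E$, define
\[ (N_Cf)(P)=\prod_{T \in C} f(P+T), \qquad u=u_C=N_Cx, \qquad v=v_C=N_Cy. \]
The operator $N_C$ is multiplicative and commutes with translations and with negation. It raises constants to the $p$th power, so it fixes $-1$ and $\omega$. For $a \in \Z_K$ prime to $p$, we have
\begin{equation} \label{e:functorial}
(N_{aC}f)\circ a=N_C(f\circ a).
\end{equation}

\begin{lem} \label{l:norm}
We have $u\circ\tau=\omega u$ and $v\circ\tau=\omega^2v$, and also $u(P_0)=0$ and $v(P_0)=1$. For any constants $a,b$, the function $N_C(a+b(x+y))$ is uniquely a linear combination of $1$ and $u+v$.
\end{lem}

\begin{proof}
The first three equalities follow from the corresponding ones for $x$ and $y$. The involution $(x,y)\mapsto(-x/y,1/y)$ of $E$ fixes $P_0$, so it is the map $P_0+T \mapsto P_0-T$. Hence $y(P_0+T)y(P_0-T)=1$, and pairing $T$ with $-T$ gives $v(P_0)=1$.

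Consider the $C$-invariant functions whose poles are at most simple and lie in $C+E[\lambda]$. By Riemann--Roch on $E/C$, they form a space of dimension $3$. It contains $1,u,v$, which have distinct eigenvalues under $\tau$ and so form a basis. It also contains $N_C(a+b(x+y))$. This function is even, and negation exchanges $u$ and $v$, so the coefficients of $u$ and $v$ in it agree.
\end{proof}

The function $N_C(1-x-y)$ vanishes at $P_0$. By the lemma, there is a constant $k=k(C) \neq 0$ with
\begin{equation} \label{e:k}
N_C(1-x-y)=k\,(1-u-v).
\end{equation}
We define
\begin{equation} \label{e:alpha}
\alpha(C)=3^d/k(C), \qquad \mu(C)=1-\alpha(C)^3.
\end{equation}

\begin{prop} \label{p:hesse}
We have $u^3+v^3+3\mu(C)uv=1$, and $\mu(\omega C)=\omega^{-1}\mu(C)$.
\end{prop}

\begin{proof}
Compose \eqref{e:k} with $\tau^j$ for $j=0,1,2$, and multiply the results using \eqref{e:factor}. Since $1-x^3-y^3=0$, we get
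\[ -3^p\,uv=N_C(-3xy)=k^3(1-u^3-v^3-3uv). \]
As $3^p/k^3=3\alpha(C)^3$, this is the first claim. By \eqref{e:functorial} we have $u_{\omega C}\circ\omega=\omega^{-1}u$ and $v_{\omega C}\circ\omega=\omega^{-1}v$. Comparing the equations for $C$ and $\omega C$ then gives $\omega^{-2}\mu(\omega C)=\mu(C)$, which is the second claim.
\end{proof}

Next put $u'=u_{\lambda C}$ and $v'=v_{\lambda C}$. By Lemma~\ref{l:norm}, there are constants $c$ and $h=h(C)$ with
\begin{equation} \label{e:h}
N_{\lambda C}(x+y)=c+h\,(u'+v').
\end{equation}
The left side is a nonzero function vanishing at $O$, so $h \neq 0$.

\begin{prop} \label{p:h}
With $\mu=\mu(C)$, we have
\[ c=\mu, \qquad \mu^3+h^3=1, \qquad \mu(\lambda C)=-\mu/h. \]
\end{prop}

\begin{proof}
Composing \eqref{e:h} with $\tau^j$ gives $N_{\lambda C}s_j=c+h(\omega^ju'+\omega^{2j}v')$. First add these three equations and compose with $\lambda$. By \eqref{e:lambda}, \eqref{e:functorial} and Proposition~\ref{p:hesse},
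\[ 3c=\frac{1}{uv}-\frac{u^2}{v}-\frac{v^2}{u}=3\mu. \]
Now multiply them instead. By $s_0s_1s_2=1$ and Proposition~\ref{p:hesse} for $\lambda C$,
\[ 1=\mu^3+h^3(u'^3+v'^3)-3\mu h^2u'v'=\mu^3+h^3-3h^2\bigl(h\,\mu(\lambda C)+\mu\bigr)u'v'. \]
The function $u'v'$ is not constant, so the other two claims follow.
\end{proof}

\section{Points attached to subgroups of order $p$} \label{sec:points}

\subsection{Reduction of the constants}

Fix a prime $\frakP$ of $\Qbar$ above $\pi$ and a prime $\frakPbar$ above $\pibar$. The curve $E$ has good reduction at both, and the cube roots of unity remain distinct modulo each. Let $\zeta$ be the cube root of unity with
\[ \zeta \equiv 3^d \pmod{\pi}, \quad\text{so that}\quad \zetabar \equiv 3^d \pmod{\pibar}. \]
We have $E[p]=E[\pi]\oplus E[\pibar]$. Call a subgroup of order $p$ \emph{generic} if it is neither of these two summands. If $C$ is generic, then so are $\omega C$, $\lambda C$, and $\sigma C$ for $\sigma \in G_K$.

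\begin{prop} \label{p:cong}
If $C$ is generic, then $\alpha(C),\mu(C),h(C)$ are integral at $\frakP$ and $\frakPbar$, and
\[ \bigl(\alpha(C),\mu(C),h(C)\bigr) \equiv
\begin{cases}
(\zetabar,0,1) & \pmod{\frakP}, \\
(\zeta,0,1) & \pmod{\frakPbar}.
\end{cases} \]
\end{prop}

\begin{proof}
To begin, let $C$ be any subgroup of order $p$. Evaluating \eqref{e:k} at $P_1=\tau(P_0)=(0,\omega^2)$ and \eqref{e:h} at $P_0$ gives
\begin{equation} \label{e:values}
(1-\omega^2)\,k(C)=\prod_{T\in C}\bigl(1-s_0(P_1+T)\bigr), \qquad
\mu(C)+h(C)=\prod_{T \in C}s_0(P_0+\lambda T).
\end{equation}
For $T \in E[p]$ and $j=0,1$, the point $P_j+T$ does not reduce to a point at infinity modulo $\frakP$. Indeed, the points at infinity form a subgroup, and $p(P_j+T)=P_j$ has integral coordinates. So each factor in \eqref{e:values} is integral at $\frakP$, and its residue depends only on the reduction of $T$.

Modulo $\frakP$, the endomorphism $\pi$ still has degree $p$ \cite[II.4.4]{Silverman2}, and it kills the tangent space. It is therefore purely inseparable, so every point of $E[\pi]$ reduces to $O$.

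Take $C=E[\pi]$. Then $\omega C=C$, so $\mu=0$ by Proposition~\ref{p:hesse}, and hence $\alpha^3=h^3=1$. By \eqref{e:values} we have $k\equiv(1-\omega^2)^{p-1}\equiv 1$ and $h \equiv 1 \pmod{\frakP}$. Thus $(\alpha,\mu,h)$ equals $(\zeta,0,1)$ for $E[\pi]$. By symmetry, it equals $(\zetabar,0,1)$ for $E[\pibar]$.

Now let $C$ be generic. Projection along $E[\pi]$ is a bijection $C \to E[\pibar]$ that preserves reductions modulo $\frakP$. So \eqref{e:values} gives
\[ k(C)\equiv k(E[\pibar])=3^d\zeta, \qquad \mu(C)+h(C)\equiv 1 \pmod{\frakP}. \]
By \eqref{e:alpha} we get $\alpha(C)\equiv\zetabar$ and $\mu(C)\equiv 0$, and then $h(C)\equiv 1$. The argument at $\frakPbar$ is symmetric.
\end{proof}

\subsection{Our points}

The following identity produces a new point of $E$ from an old one, provided a certain quantity is a cube.

\begin{lem} \label{l:identity}
Suppose $a^3+b^3=1$ and $ab \neq 0$. If $t$ is $(1-b)/a$ or its reciprocal, then
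\[ (1-t)^3=(1-a)(1+a/b)(1-t^3). \]
\end{lem}

\begin{proof}
The equation is unchanged by $t \mapsto 1/t$, so take $t=(1-b)/a$. Then
\begin{align*}
a^3(1-t^3)&=1-b^3-(1-b)^3=3b(1-b), \\
a^3(1-t)^3&=(a+b-1)^3=(a^3+b^3-1)+3(a+b)(1-a)(1-b),
\end{align*}
and the first term in the last expression is zero.
\end{proof}

Let $C$ be generic, with $\mu=\mu(C)$ and $h=h(C)$. Define
\begin{equation} \label{e:tr}
\begin{aligned}
t_1&=\frac{\mu}{1-\omega h}, &\qquad r_1&=\frac{1-t_1}{\alpha(C)\,\alpha(\omega\lambda C)}, \\
t_2&=\frac{\mu^2}{1+h+h^2}, & r_2&=\frac{1-t_2}{\alpha(C)\,\alpha(\lambda C)}.
\end{aligned}
\end{equation}
By Proposition~\ref{p:cong}, all four denominators are units at $\frakP$ and $\frakPbar$. For $i=1,2$, put
\[ Q_i(C)=(1:-r_i:t_i). \]
Finally, let $S=(1:-\zetabar:0) \in E[\lambda]$, so that $-S=(1:-\zeta:0)$.

\begin{prop} \label{p:Q}
For generic $C$ and $i=1,2$, the point $Q_i(C)$ lies on $E$. Moreover:
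\begin{enumerate}
\item[(a)] $Q_i(C)\equiv S \pmod{\frakP}$ and $Q_i(C)\equiv -S \pmod{\frakPbar}$;
\item[(b)] $Q_i(\omega C)=\omega^{-i}Q_i(C)$;
\item[(c)] $\sigma(Q_i(C))=Q_i(\sigma C)$ for all $\sigma \in G_K$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{e:alpha} and Propositions \ref{p:hesse} and \ref{p:h},
\[ \alpha(C)^3=1-\mu, \qquad \alpha(\omega\lambda C)^3=1+\frac{\mu}{\omega h}, \qquad \alpha(\lambda C)^3=1+\frac{\mu}{h}. \]
We must show that $r_i^3=1-t_i^3$. If $\mu=0$, both sides are $1$. Otherwise apply Lemma~\ref{l:identity}, with $(a,b)=(\mu,\omega h)$ for $i=1$ and with $(a,b)=(\mu,h)$ for $i=2$. In the second case $t_2=(1-h)/\mu$, because $\mu^3=1-h^3$.

By Proposition~\ref{p:cong}, we have $t_i\equiv 0$ and $r_i\equiv\zetabar^{\,-2}=\zetabar$ modulo $\frakP$. Likewise $t_i \equiv 0$ and $r_i\equiv\zeta$ modulo $\frakPbar$. This proves (a).

For (b), note that two $\frakP$-units with the same cube and the same residue are equal. Replacing $C$ by $\omega C$ multiplies $\mu$ by $\omega^{-1}$. It therefore preserves $h^3=1-\mu^3$, and hence $h$. So it multiplies $t_i$ by $\omega^{-i}$. It therefore preserves $r_i^3=1-t_i^3$, and hence $r_i$.

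Part (c) holds because $x$, $y$, $\omega$ and $\lambda$ are defined over $K$, and the constants in \eqref{e:k} and \eqref{e:h} are unique.
\end{proof}

\section{Tracing} \label{sec:trace}

\subsection{A cube root of $p$}

Choose nonzero points $T_1 \in E[\pi]$ and $T_2\in E[\pibar]$. Each generic subgroup is $\langle T_1+aT_2\rangle$ for a unique $a \in \F_p^\times$, which we call its \emph{slope}. Let $H \subset \F_p^\times$ be the group of cubes, and let $\Sigma$ be the set of the $d$ generic subgroups with slope in $H$.

\begin{lem} \label{l:galois}
There is a cube root $\rho$ of $p$ with the following property: for each $\sigma \in G_K$, there is $j \in \Z$ such that
\[ \sigma(\rho)=\omega^{dj}\rho \quad\text{and}\quad \sigma\Sigma=\omega^{-j}\Sigma. \]
\end{lem}

\begin{proof}
The divisor of $y$ is supported on $E[3]$, which $\pi$ fixes pointwise. So $N_{E[\pi]}y$ and $y\circ\pi$ have the same divisor. Both take the value $1$ at $P_0$, so they are equal. Divide by $y$ and evaluate at $O$, where $y$ has a simple pole, to get
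\begin{equation} \label{e:eisenstein}
\prod_{T\in E[\pi]\smallsetminus\{O\}} y(T)=1/\pi.
\end{equation}
The same formula holds for $\pibar$.

The endomorphism $\omega$ acts on $E[\pi]$ as an element $g \in \F_p^\times$ of order $3$, and on $E[\pibar]$ as $g^{-1}$. Since $3 \nmid d$, we have $\F_p^\times=H\times\langle g\rangle$. So the sets $HT_1$, $\omega HT_1$, $\omega^2HT_1$ partition $E[\pi]\smallsetminus\{O\}$, and similarly for $T_2$. As $y(\omega T)=\omega^{-1}y(T)$, formula \eqref{e:eisenstein} shows that
\[ \rho=\prod_{a\in H}\frac{1}{y(aT_1)\,y(aT_2)} \]
satisfies $\rho^3=\pi\pibar=p$.

Given $\sigma \in G_K$, write $\sigma(HT_1)=\omega^{j_1}HT_1$ and $\sigma(HT_2)=\omega^{j_2}HT_2$, and put $j=j_1+j_2$. Then $\sigma(\rho)=\omega^{dj}\rho$. Modulo $H$, the automorphism $\sigma$ multiplies slopes by $g^{-j_2}/g^{j_1}=g^{-j}$, while $\omega$ multiplies them by $g^{-2}=g$. Hence $\sigma\Sigma=\omega^{-j}\Sigma$.
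\end{proof}

\subsection{The trace}

For $i=1,2$, define
\[ R_i=\sum_{C\in\Sigma}Q_i(C) \in E(\Qbar). \]
With $\sigma$ and $j$ as in Lemma~\ref{l:galois}, parts (b) and (c) of Proposition~\ref{p:Q} give
\begin{equation} \label{e:sigmaR}
\sigma(R_i)=\sum_{C\in\Sigma}Q_i(\omega^{-j}C)=\omega^{ij}R_i.
\end{equation}

\section{Nontorsion} \label{sec:nontors}

\subsection{Reduction of $R_i$ modulo $p$}

We now use the hypothesis on $3$.

\begin{prop} \label{p:nontors}
If $3$ is not a cube in $\F_p$, then $R_1$ and $R_2$ have infinite order.
\end{prop}

\begin{proof}
The hypothesis says that $\zeta\neq 1$. So $S$ has order $3$, and so does $dS$. By Proposition~\ref{p:Q}(a),
\[ R_i\equiv dS \pmod{\frakP}, \qquad R_i\equiv -dS \pmod{\frakPbar}. \]
Suppose that $R_i$ is torsion, and choose $m \geq 0$ such that $p^mR_i$ has order prime to $p$. Since $pS=S$, the point $p^mR_i$ satisfies the same two congruences. Reduction at either prime is injective on torsion of order prime to $p$ \cite[VII.3.1]{Silverman}. Therefore $dS=p^mR_i=-dS$, which is impossible for a point of order $3$.
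\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:main}}]
Let $n=p^e$ with $e\in\{1,2\}$, and choose $i \in \{1,2\}$ with $i\equiv de \pmod 3$. The map $(x,y)\mapsto(\rho^ex,\rho^ey)$ is an isomorphism of elliptic curves $E\to E_n$ over $\Qbar$. Let $W$ be the image of $R_i$. By Proposition~\ref{p:nontors} it has infinite order, and in particular it is an affine point.

By \eqref{e:sigmaR}, an element $\sigma\in G_K$ multiplies both affine coordinates of $R_i$ by $\omega^{-ij}$. By Lemma~\ref{l:galois}, it multiplies $\rho^e$ by $\omega^{dej}=\omega^{ij}$. Hence $W\in E_n(K)$, and $\rk_{\Z_K}E_n(K)\geq 1$. Proposition~\ref{p:upper} gives the opposite inequality.

Finally, complex conjugation acts on $E_n(K)\otimes\Q$, and the endomorphism $\sqrt{-3}$ exchanges its two eigenspaces. Thus $\rk E_n(\Q)=\rk_{\Z_K}E_n(K)=1$.
\end{proof}

\subsection{An example}

The following illustration plays no part in the proof. For $p=7$ and generic $C$, one finds $h=(23\pm5\sqrt{21})/2$. Then
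\[ t_2^3=\frac{(1-h)^2}{1+h+h^2}=\frac78, \qquad r_2=\frac12, \]
so $Q_2(C)$ expresses the identity $2^3+(-1)^3=7$. Also $r_1=(-3\pm\sqrt{-7})/8$. The chord through the two corresponding conjugate points of $E_{49}$ gives $(11/3)^3+(-2/3)^3=49$.

\appendix
\section{The upper bound}

\numberwithin{equation}{section}

For completeness, we include the classical descent.

\begin{prop} \label{p:upper}
If $p\equiv 4,7 \pmod 9$ is prime and $n\in\{p,p^2\}$, then $\rk_{\Z_K}E_n(K)\leq 1$.
\end{prop}

\begin{proof}
By the Mordell--Weil theorem, $M=E_n(K)$ is a finitely generated $\Z_K$-module. Let $m$ be its rank, and assume $m \geq 1$. Since $E_n[\lambda]\subset M$, we have $\#(M/\lambda M)=3^{m+1}$. Every coset of $\lambda M$ is infinite, so it contains an affine point.

The Kummer sequence for $\lambda$ \cite[X.4]{Silverman} gives an injective homomorphism
\[ \delta\colon M/\lambda M\hookrightarrow \Hom(G_K,E_n[\lambda])\simeq K^\times/K^{\times 3}. \]
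By \eqref{e:lambda} we have $(s_1/s_2)\circ\lambda=(x/y)^3$. Also $\tau$, which is translation by a generator of $E_n[\lambda]$, multiplies $x/y$ by $\omega^2$. Identifying this generator with $\omega^2$, we obtain $\delta(P)=s_1(P)/s_2(P)$ for every affine $P \in M$.

Scale $(s_0(P),s_1(P),s_2(P))$ to a triple $(A_0,A_1,A_2)$ in $\Z_K$ with no common factor. The $A_j$ sum to zero, so they are pairwise coprime, and their product lies in $nK^{\times3}$. By unique factorization, $\delta(P)=A_1/A_2$ lies in the subgroup of order $27$ generated by $\omega,\pi,\pibar$.

Suppose that $A_1/A_2\in\omega K^{\times3}$. The valuations of $A_1$ and $A_2$ at $\pi$ are then congruent modulo $3$. One of them is zero, so both are multiples of $3$. The valuation of $n$ is not a multiple of $3$, so $\pi\mid A_0$, and hence $A_1/A_2\equiv-1 \pmod{\pi}$. This makes $\omega$ a cube modulo $\pi$, which is impossible because $9\nmid p-1$.

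So the image of $\delta$ is a proper subgroup of a group of order $27$. Thus $3^{m+1}\leq 9$, and $m \leq 1$.
\end{proof}

\end{document}
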